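# The Gumbel separation profile on compact symmetric spaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulibaly-Pasquier proved that Brownian motion on spheres and projective spaces has a Gumbel cutoff profile in separation. We prove the same for every sequence of simply connected irreducible compact symmetric spaces whose dimension tends to infinity, and for SO(n) and the real Grassmannians. The rank is arbitrary and the centring is explicit. For all ten classical families we obtain the rate O(log n / n), which is optimal for spheres. For the complex quadrics the centring contains an extra log log n term. We also obtain the total variation profile on the classical groups.

## 1. Introduction

Let $M$ be a compact symmetric space with base point $o$ and normalised volume $\pi$. Let $p_t(x,y)$ be the kernel of $e^{t\Delta}$ with respect to $\pi$, and let $\gamma$ be the spectral gap. The separation distance is the nonincreasing function
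$$s(t)=1-\min_y p_t(o,y).$$
Our main statements involve only $\gamma t$, so they do not depend on the scale of the metric.

### Known results

Separation cutoff was proved for spheres by Arnaudon, Coulibaly-Pasquier and Miclo [ACM], and for projective spaces by Bénéfice and Coulibaly-Pasquier [BC]. The best result so far is the main theorem of Coulibaly-Pasquier [CP]. For these rank-one spaces, with dimension $d$ and diameter $\pi$, it states that
$$s\Big(\frac{a\log d+c}{d}\Big)\longrightarrow 1-\exp(-e^{-c/a}/a)$$
locally uniformly in $c$. Here $a=1$ for spheres and $a=2$ for projective spaces.

In higher rank, Méliot [Me] proved total variation cutoff at time $\gamma^{-1}\log n$ for the ten classical families, improving on Saloff-Coste [SC]. This determines the separation time only up to a factor 2, and total variation cutoff does not imply separation cutoff [HLP]. To my knowledge, even the existence of a separation cutoff was open in higher rank. Teyssier [Te, §5] asks for the cutoff profiles of these diffusions.

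### New results

Let $\mathrm{Gr}_q(\mathbb F^n)$, $1\le q\le n/2$, be the Grassmannian over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, and put $\theta=\frac12\dim_{\mathbb R}\mathbb F$. Let $\widetilde{\mathrm{Gr}}_q(\mathbb R^n)$ be the Grassmannian of oriented planes. Define $\Lambda$ by the following table.

| Class | $M$ | $\Lambda$ |
|---|---|---|
| J | $S^n$ | $n+1$ |
| J | $\mathrm{Gr}_q(\mathbb F^n)$ | $q(n-1)(\theta n+1)/(n-q)$ |
| J | $Sp(n)/U(n)$ | $n(2n+1)$ |
| J | $SO(2n)/U(n)$ | $n(2n-1)$ for even $n$; $(n-2)(2n-1)$ for odd $n$ |
| U | $SO(n)$ and $Spin(n)$ | $n^2$ |
| U | $SU(n)$ | $2n^2$ |
| U | $Sp(n)$ | $4n^2$ |
| U | $SU(n)/SO(n)$ | $n(n+1)$ |
| U | $SU(2n)/Sp(n)$ | $2n(2n-1)$ |
| O | $\widetilde{\mathrm{Gr}}_q(\mathbb R^n)$, $q\ge3$ | as for $\mathrm{Gr}_q(\mathbb R^n)$ |
| Q | the quadric $\widetilde{\mathrm{Gr}}_2(\mathbb R^n)$ | $n\log n$ |

By Cartan's classification, the table contains every simply connected irreducible compact symmetric space of sufficiently large dimension. Classes J and U contain Méliot's ten families, with the real Grassmannians taken unoriented.

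**Theorem 1.** Along any sequence of spaces from the table with $\dim M\to\infty$,
$$\sup_{t>0}\big|s(t)-1+\exp(-\Lambda e^{-\gamma t})\big|\longrightarrow0 .$$
In particular $s\big((\log\Lambda+c)/\gamma\big)\to1-e^{-e^{-c}}$ for every $c\in\mathbb R$.

**Theorem 2.** There is an absolute constant $C$ such that, for every space of class J with $n\ge2$, whatever its rank,
$$\sup_{t>0}\big|s(t)-1+\exp(-\Lambda e^{-\gamma t})\big|\le C\,\frac{\log n}{n}.$$
For spheres the left side is of exact order $\log n/n$.

**Theorem 3.** Let $M$ be of class U, and let $K$ be the reproducing kernel of its first nonconstant eigenspace. For $t=(\log\Lambda+c)/\gamma$, locally uniformly in $c$,
$$\sup_{x,y}\big|p_t(x,y)-\exp(e^{-\gamma t}K(x,y))\big|=O\Big(\frac{\log n}n\Big),\qquad s(t)=1-e^{-e^{-c}}+O\Big(\frac{\log n}n\Big).$$
The total variation distance at time $t/2$ tends to $2\Phi(e^{-c/2}/2)-1$, where $\Phi$ is the standard normal distribution function.

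These theorems have the following consequences.

- The main theorem of [CP] is the rank-one case of Theorem 1. Indeed $\gamma=d$ for spheres, $\gamma=d/2+\theta$ for projective spaces, and $\Lambda=\gamma+1$.
- There is always a separation cutoff at time $\gamma^{-1}\log\dim M$, to first order. The window $1/\gamma$ around $\gamma^{-1}\log\Lambda$ is strongly optimal. We have $\Lambda\asymp\dim M$ except for the quadrics.
- On $\mathrm{Gr}_q(\mathbb F^n)$ the ratio of the separation and total variation cutoff times is $1+\log q/\log n+o(1)$. Every limit in $[1,2]$ occurs.
- The last assertion of Theorem 3 answers Teyssier's question in total variation for class U.

We do not treat reducible spaces, or further quotients such as $PSU(n)$. We claim no rate for classes O and Q.

**Conventions.** We write $\alpha=e^{-c}$ and assume that $n$ is large. Constants $C$ may change from line to line. They are absolute in Section 2 unless a value of $c$ has been fixed, and elsewhere they may depend on a bound for $|c|$. For matrices, $|\cdot|$ is the Frobenius norm.

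## 2. Classes J and Q: a death chain on Young diagrams

We write $s(t)$ as the tail of an absorption time, in the spirit of Diaconis and Fill [DF]. In rank one, the chain below is the lines-of-descent process of the Wright–Fisher diffusion [GS]. The action of the Jacobi operator on Jack polynomials was used for different intertwinings in [As].

### 2.1 Radial coordinates

We recall the standard radial description of these spaces [He1, Ch. VII, X; He2, Ch. I §5, II §3]. The restricted roots are $\pm\vartheta_i\pm\vartheta_j$, $\pm2\vartheta_i$ and $\pm\vartheta_i$, with multiplicities $2\theta$, $2a-1$ and $2(b-a)$. Put $N=a+b+2\theta(q-1)$, where $q$ is the rank.

| $M$ | $q$ | $\theta$ | $a$ | $b$ | $N$ |
|---|---|---|---|---|---|
| $S^n$ | $1$ | $1$ (immaterial) | $n/2$ | $n/2$ | $n$ |
| $\mathrm{Gr}_q(\mathbb F^n)$ | $q$ | $\theta$ | $\theta$ | $\theta(n-2q+1)$ | $\theta n$ |
| $Sp(n)/U(n)$ | $n$ | $1/2$ | $1$ | $1$ | $n+1$ |
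| $SO(2n)/U(n)$ | $\lfloor n/2\rfloor$ | $2$ | $1$ | $1$ ($n$ even), $3$ ($n$ odd) | $2n-2$ |
| quadric | $2$ | $(n-4)/2$ | $1$ | $1$ | $n-2$ |

Put $x_i=\cos^2\vartheta_i$. On $\mathrm{Gr}_q(\mathbb F^n)$ the $\vartheta_i$ are the principal angles with $o$. The unordered tuple $x(y)$ is continuous in $y\in M$, takes every value in $[0,1]^q$, and equals $(1,\dots,1)$ only at $o$. Under $\pi$ its density is proportional to
$$\prod_i x_i^{a-1}(1-x_i)^{b-1}\prod_{i<j}|x_i-x_j|^{2\theta}.$$
Symmetric polynomials in $x$ are smooth on $M$. After scaling the metric, $\Delta$ acts on them as
$$\mathcal L=\sum_i x_i(1-x_i)\partial_i^2+\sum_i\Big(a-(a+b)x_i+2\theta\sum_{j\ne i}\frac{x_i(1-x_i)}{x_i-x_j}\Big)\partial_i .$$

### 2.2 The chain

Let $\lambda$ be a partition with at most $q$ rows. The box $(i,j)$ has content $\operatorname{ct}=j-1-\theta(i-1)$. Let $\lambda^{(i)}$ be $\lambda$ with one box removed from row $i$, and put
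$$(z)_\lambda=\prod_{\square\in\lambda}(z+\operatorname{ct}\square),\qquad A=a+\theta(q-1),\qquad \ell_i=N+\lambda_i-\theta(i-1),$$
$$\kappa_i=\prod_{j\ne i}\Big(1-\frac{\theta}{\ell_i-\ell_j}\Big),\qquad \beta_i=(\lambda_i+\theta(q-i))\,\kappa_i .$$
The number $\beta_i\ge0$ is the generalised binomial coefficient $\binom{\lambda}{\lambda^{(i)}}$ [La]. It vanishes when $\lambda^{(i)}$ is not a partition.

Let $\Omega_\lambda$ be the Jack polynomial of parameter $1/\theta$, normalised by $\Omega_\lambda(1^q)=1$. We use three published facts.

- **(J1)** $\Omega_\lambda$ is homogeneous of degree $|\lambda|$ and has nonnegative coefficients. Also $\Omega_{(j^q)}=(x_1\cdots x_q)^j$ and $\Omega_\lambda(1^r,0^{q-r})=(\theta r)_\lambda/(\theta q)_\lambda$ [Ma, VI.10].
- **(J2)** $\int\Omega_\lambda\,d\pi=(A)_\lambda/(N)_\lambda$ [Ka].
- **(J3)** With $E_\lambda=\sum_{\square\in\lambda}(N+2\operatorname{ct}\square)$, the formulas [BF, (2.13)] give
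$$\mathcal L\Omega_\lambda=-E_\lambda\Omega_\lambda+\sum_i\beta_i\,\big(A+\operatorname{ct}(i,\lambda_i)\big)\,\Omega_{\lambda^{(i)}}.$$

Thus $f_\lambda=\frac{(N)_\lambda}{(A)_\lambda}\Omega_\lambda$ is a probability density on $M$, and
$$\mathcal Lf_\lambda=\sum_i r_i f_{\lambda^{(i)}}-E_\lambda f_\lambda,\qquad r_i=\beta_i(\ell_i-1). \tag{1}$$
Integrating (1) against $\pi$ gives $\sum_ir_i=E_\lambda$. Note also that $E_\lambda\le|\lambda|(N+|\lambda|)$.

Let $\lambda(t)$ be the chain that jumps from $\lambda$ to $\lambda^{(i)}$ at rate $r_i$. Write $Q$ for its generator and $\tau$ for its absorption time at $\emptyset$.

**Proposition 4.** We have $\gamma=N$, and
$$p_t(o,y)=\lim_{j\to\infty}\mathbb E_{(j^q)}f_{\lambda(t)}(x(y)),\qquad s(t)=\lim_{j\to\infty}\mathbb P_{(j^q)}(\tau>t). \tag{2}$$
The function $p_t(o,\cdot)$ is nondecreasing in each $x_i$.

*Proof.* By (1), $e^{t\Delta}f_\lambda=\mathbb E_\lambda f_{\lambda(t)}$. The function $x_1\cdots x_q$ has its unique maximum at $o$, so $f_{(j^q)}\pi\to\delta_o$ weakly. Hence $e^{t\Delta}f_{(j^q)}\to p_t(o,\cdot)$ uniformly, which is the first formula.

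Monotonicity follows from (J1), so the minimum is at $x=0$. There $f_\lambda(0)=\mathbf 1_{\lambda=\emptyset}$, which gives the second formula.

By homogeneity, $p_t(o,\cdot)$ has a nonzero component in every eigenspace. It is a limit of symmetric polynomials in $x$, on which $\mathcal L$ is triangular. So the spectrum of $-\Delta$ is $\{E_\lambda\}$. Adding a box increases $E_\lambda$ by at least $a+b$, so $\gamma=E_{(1)}=N$. ∎

We also need a variance bound. For a function $F$ on partitions, write $\delta_iF=F(\lambda)-F(\lambda^{(i)})$ and $F_u=e^{uQ}F$. Suppose that $0\le\delta_iF_u\le B(u)$ and $-QF_u\le NF_u$. Then $\sum_ir_i(\delta_iF_u)^2\le NB(u)F_u$. Taking the expected bracket of the martingale $F_{t-r}(\lambda(r))$ gives
$$\operatorname{Var}F(\lambda(t))\le N\int_0^\infty B(u)\,du\cdot\mathbb EF(\lambda(t)). \tag{3}$$

### 2.3 Proof of Theorem 2

In class J we have $\theta\le2$ and $N\asymp n$. We may assume $N\ge12$. Then $\nu:=N-\theta q\ge N/3$, because $\theta q\le N/2+2$. Define
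$$\Pi(\lambda)=\prod_{i=1}^q\Big(1-\frac\theta{\ell_i}\Big),\qquad H(\lambda)=\frac{(N+1)(N-\theta)}{\theta}\Big(\frac N\nu\,\Pi(\lambda)-1\Big).$$
The product telescopes at $\emptyset$, giving $\Pi(\emptyset)=\nu/N$ and $H(\emptyset)=0$. Comparing the two tables shows that
$$\lim_{j\to\infty}H((j^q))=\frac{q(N+1)(N-\theta)}{N-\theta q}=\Lambda. \tag{4}$$

The next lemma says that $H$ is an exact eigenfunction which, on small diagrams, nearly counts boxes.

**Lemma 5.** We have $QH=-NH$, and $H\ge1$ off $\emptyset$. For every possible jump,
$$0<\delta_iH\le C,\qquad |\delta_iH-1|\le C\min(1,H(\lambda)/N).$$
Moreover $\min(|\lambda|,N)/C\le H(\lambda)\le C|\lambda|$.

*Proof.* We use a partial fraction expansion, as in Kerov's calculus of transition measures [Ke]:
$$\prod_j\Big(1-\frac\theta{z-\ell_j}\Big)=1-\theta\sum_i\frac{\kappa_i}{z-\ell_i}.$$
Letting $z\to\infty$ gives $\sum\kappa_i=q$. Setting $z=\theta$ gives $\theta\sum\kappa_i/(\ell_i-\theta)=1/\Pi-1$. Now
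$$\delta_i\Pi=\frac{\theta\,\Pi}{(\ell_i-1)(\ell_i-\theta)},\qquad r_i=\kappa_i(\ell_i-\theta-\nu)(\ell_i-1).$$
Therefore
$$-Q\Pi=\theta\Pi\sum_i\kappa_i\Big(1-\frac\nu{\ell_i-\theta}\Big)=\theta q\Pi-\nu(1-\Pi)=N\Pi-\nu .$$
This is $QH=-NH$.

If the removed box has content $z$, then
$$\delta_iH=\frac N\nu\,\Pi(\lambda^{(i)})\cdot\frac{(N+1)(N-\theta)}{(N+1+z)(N-\theta+z)}. \tag{5}$$
The first factor lies in $[1,3]$, and $N-\theta+z\ge\nu\ge N/3$. So $0<\delta_iH\le C$ and $H\le C|\lambda|$. Also $H((1))=1$, so $H\ge1$ off $\emptyset$.

If $|\lambda|\le N$, then $z\le N$ and (5) gives $\delta_iH\ge1/5$. Since $H$ is increasing, $H\ge\min(|\lambda|,N)/C$.

Finally, the first factor in (5) is $1+O(H/N^2)$ by the definition of $H$, and $|z|\le2|\lambda|$. Hence $|\delta_iH-1|\le C\min(1,|\lambda|/N)\le C\min(1,H/N)$. ∎

Put $w=1-e^{-Nu}$, $L=-\log w$ and $g(u,\lambda)=w^{H(\lambda)}$, so that $g(0,\cdot)=\mathbf 1_{\emptyset}$. Write $\delta_i=\delta_iH$. Since $\sum r_i\delta_i=NH$,
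$$Qg-\partial_ug=\sum_ir_i\Big[w^{H-\delta_i}-w^H-\delta_i\,(w^{H-1}-w^H)\Big].$$
The bracket is the error in interpolating $\delta\mapsto w^{H-\delta}$ linearly from the nodes $0$ and $1$. Its modulus is therefore at most
$$\tfrac12\,\delta_i|\delta_i-1|\,L^2\,w^{H-\max(1,\delta_i)}.$$
The exponent of $w$ is nonnegative, and it is at least $H/2$ once $H$ exceeds a constant $C_0$.

By Lemma 5, $\sum r_i\delta_i|\delta_i-1|\le C\min(NH,H^2)$. So $|Qg-\partial_ug|$ is at most $CL^2$ when $H\le C_0$, and at most $C\min(NH,H^2)L^2e^{-LH/2}$ otherwise. In both cases,
$$|Qg-\partial_ug|\le C\big(L^2+\min(NL,1)\big).$$
We have $\int_0^\infty L^2du=C/N$. Splitting at $u=(\log N)/N$ gives $\int_0^\infty\min(NL,1)\,du\le(\log N+2)/N$. By Duhamel's formula, for all $\lambda$ and $t$,
$$\Big|\mathbb P_\lambda(\tau\le t)-(1-e^{-Nt})^{H(\lambda)}\Big|\le\int_0^t\|Qg-\partial_ug\|_\infty\,du\le C\,\frac{\log N}N .$$
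Take $\lambda=(j^q)$, let $j\to\infty$, and use (2) and (4). Since $|(1-z)^\Lambda-e^{-\Lambda z}|\le1/\Lambda\le C/n$ for $z\in[0,1]$, this proves the bound in Theorem 2.

**Sharpness.** On $S^n$ the minimum of the kernel is at the antipode, so
$$1-s(t)=\sum_{k\ge0}(-1)^kd_ke^{-k(k+n-1)t},\qquad d_k=\frac{(n+2k-1)(n+k-2)!}{k!\,(n-1)!}.$$
Uniformly in $k$, we have $k!\,d_k=(n+1)^ke^{O(k(k-1)/n)}$. Fix $c$ and take $nt=\log(n+1)+c$. Using $|e^{-v}-1+v|\le v^2/2$ for $v\ge0$,
$$1-s(t)=\sum_{k\ge0}\frac{(-\alpha)^k}{k!}e^{-k(k-1)(t+O(1/n))}=e^{-\alpha}-\alpha^2e^{-\alpha}\frac{\log n}n+O\Big(\frac1n\Big).$$
This completes the proof of Theorem 2. ∎

### 2.4 The quadrics

Here $q=2$ and $N=2\theta+2=n-2$. With $k=\lambda_1-\lambda_2$,
$$\ell_1=\lambda_1+N,\quad \ell_2=\lambda_2+\theta+2,\quad \beta_1=\frac{(\lambda_1+\theta)k}{k+\theta},\quad \beta_2=\frac{\lambda_2(k+2\theta)}{k+\theta}.$$
Note that $\beta_1+\beta_2=|\lambda|$. Define
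$$F=1-\frac{N(\theta+2)}{\ell_1\ell_2},\qquad G=\frac{(\lambda_1+\theta)\lambda_2}{\ell_1\ell_2},\qquad\text{so that}\quad F-G=\frac{(\theta+2)|\lambda|}{\ell_1\ell_2}.$$
Their decrements are
$$\delta_iF=\frac{N(\theta+2)}{\ell_1\ell_2(\ell_i-1)},\qquad \delta_1G=\frac{(\theta+2)\lambda_2}{\ell_1\ell_2(\ell_1-1)},\qquad \delta_2G=\frac{(\theta+2)(\lambda_1+\theta)}{\ell_1\ell_2(\ell_2-1)}.$$
All of them lie in $[0,2/N]$. Multiplying by $r_i=\beta_i(\ell_i-1)$ and summing gives $QF=-N(F-G)$ and $QG=-(N+2)G$. Hence
$$F_u=e^{-Nu}\Big(F+\frac N2(1-e^{-2u})G\Big).$$
So (3) applies with $B(u)=\frac2N(1+Nu)e^{-Nu}$, and $\operatorname{Var}F(\lambda(t))\le\frac4N\mathbb EF(\lambda(t))$.

Fix $c$. Start the chain at $(j,j)$, with $j=j(n)$ so large that $F,G=1-o(1)$ initially and that the second formula in (2) holds up to $o(1)$ at time $(\log\Lambda+c)/N$. Define $t_1$ by $Nt_1=\log n+\frac12\log\log n$.

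We have $\mathbb EG(\lambda(t_1))\le1/(n\sqrt{\log n})$, while $G\ge1/(Cn)$ whenever $\lambda_2\ge1$. So $\lambda_2(t_1)=0$ with probability tending to one.

Also $N\,\mathbb EF(\lambda(t_1))\sim\sqrt{\log n}$. By the variance bound, $NF(\lambda(t_1))/\sqrt{\log n}\to1$ in probability. On one-row diagrams $F=\lambda_1/(\lambda_1+N)$. Hence $\lambda_1(t_1)/\sqrt{\log n}\to1$ in probability.

From a one-row diagram $(k)$ the chain jumps at rate $k(N+k-1)$. The remaining absorption time can therefore be coupled to lie between $T_k/(N+k)$ and $T_k/N$, where $T_k$ is a sum of independent exponentials of rates $1,\dots,k$. This $T_k$ has the law of the maximum of $k$ standard exponentials, so $T_k-\log k$ is asymptotically standard Gumbel.

It follows that $N\tau-Nt_1-\frac12\log\log n=N\tau-\log(n\log n)$ is asymptotically standard Gumbel. Thus $s((\log\Lambda+c)/\gamma)\to1-e^{-\alpha}$ in class Q.

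## 3. Class U: proof of Theorem 3

### 3.1 Spectral facts

On a compact symmetric space, $L^2(M;\mathbb C)=\bigoplus_\omega V_\omega$ without multiplicity, where $\omega$ runs over the spherical highest weights. The eigenvalue $E_\omega$ of $-\Delta$ on $V_\omega$ is proportional to $\langle\omega,\omega+2\rho\rangle$ [He2, Ch. V].

A product of highest weight vectors is a nonzero highest weight vector, and dominant weights have nonnegative inner products. Hence
$$V_{\omega+\omega'}\subset V_\omega V_{\omega'},\qquad E_{\omega+\omega'}\ge E_\omega+E_{\omega'}, \tag{6}$$
where a product of spaces means the span of pointwise products.

The reproducing kernel of an invariant subspace of dimension $d$ equals $d$ on the diagonal and is bounded by $d$. In particular $Z(t):=p_t(x,x)=\sum_\omega\dim V_\omega\,e^{-tE_\omega}$.

Each space of class U has a totally geodesic immersion $\iota$ into $U(n')$, with $n'=n$ or $2n$. For groups it is the defining (vector) representation. For $SU(n)/SO(n)$ it is $g\mapsto gg^T$. For $SU(2n)/Sp(n)$ it is $g\mapsto gJg^T$, with $J$ the standard symplectic matrix. Give $M$ the metric induced by the Frobenius norm. The Killing form formula for the Ricci tensor gives $\mathrm{Ric}\ge n/C$.

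Let $V$ be the space of functions $\operatorname{Re}\operatorname{tr}(B^*\iota(\cdot))$. It is an irreducible real module of dimension $\Lambda$. By Schur's lemma its reproducing kernel is
$$K(x,y)=\frac{\Lambda}{n'}\operatorname{Re}\operatorname{tr}\big(\iota(x)^*\iota(y)\big).$$
We can choose $y$ so that $\iota(o)^*\iota(y)$ is diagonal with entries $\pm1$, of which at most a fraction $1/n$ are $+1$. Thus
$$-\Lambda\le\min_yK(o,y)\le-\Lambda(1-2/n). \tag{7}$$

Set $Spin(n)$ aside for the moment. The spherical weights are the sums of the following generators [He2, Ch. V §4; Me], to each of which we assign a degree $j$.

- For $SU(n)$, $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$, they are respectively $\varpi_i$, $2\varpi_i$ and $\varpi_{2i}$, for $1\le i<n$. Here the $\varpi_i$ are the fundamental weights, and $j=\min(i,n-i)$.
- For $Sp(n)$, they are $(1^j)$ with $j\le n$.
- For $SO(n)$, they are $(1^j)$ with $j\le n/2$, and also $(1^{j-1},-1)$ if $j=n/2$.

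For a generator of degree $j$, the space $V_\omega$ consists of linear combinations of $j\times j$ minors of $\iota$ or $\bar\iota$. For $SU(2n)/Sp(n)$, Pfaffians of order $2j$ replace the minors. Put $h=2n+2$ for $Sp(n)$ and $h=n$ otherwise. Then $j\le h/2$, there are at most two generators of each degree, and
$$V_\omega\subset V_{\mathbb C}^{\,j},\qquad \dim V_\omega\le(eh/j)^{2j},\qquad E_\omega=\gamma\,\frac{j(h-j)}{h-1}. \tag{8}$$
In (8), $\gamma$ denotes the eigenvalue on $V$. We now check that it is the gap.

Fix a decomposition of each spherical weight into generators, and let $\deg\omega$ be the sum of their degrees. By (6) and (8), a weight of degree $k$ satisfies
$$V_\omega\subset V_{\mathbb C}^{\,k},\qquad E_\omega\ge\gamma k\max\Big(\frac12,\,1-\frac{k-1}{h-1}\Big). \tag{9}$$
Each additional weight of $Spin(n)$ is a weight of $SO(n)$ plus one of at most two spin weights. A spin weight has eigenvalue $\gamma n/8$ and $\dim V_\omega\le2^n$.

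So in all cases $V$ is the first eigenspace, and every other nonzero eigenvalue is at least $\gamma_2:=2\gamma(1-2/n)$. Summing $\int|\nabla f|^2d\pi=\gamma\int f^2d\pi$ over the real coordinates of $\iota$ gives $\gamma=\dim M/n'\asymp n$.

For the rest of this section, $t=(\log\Lambda+c)/\gamma$ and $\varepsilon=\log n/n$.

**Lemma 6.** $Z(t)\le e^\alpha+C\varepsilon$.

*Proof.* First exclude $Spin(n)$. The function $j\mapsto\frac jh\log h-\frac12\log j$ is convex. Checking the endpoints gives $h^{j/h}\le2\sqrt j$ on $[1,h/2]$. Since $e^{-\gamma t}\le C/h^2$, a generator of degree $j$ satisfies
$$\dim V_\omega\,e^{-tE_\omega}\le(Ch^{j/h}/j)^{2j}\le(C/j)^j.$$
The $k$-th power of a $d$-dimensional space of functions has dimension at most $\binom{d+k-1}k$. So (6) gives
$$Z(t)\le\prod_{\text{generators }\omega}(1-e^{-tE_\omega})^{-\dim V_\omega}\le C.$$
This holds for every fixed $c$, hence also at time $t-2/\gamma$. By (9), the weights of degree greater than $\log n$ contribute at most $n^{-1}Z(t-2/\gamma)\le C/n$ to $Z(t)$.

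Again by (9), the weights of a given degree $k\le\log n$ contribute at most
$$\binom{\Lambda+k-1}{k}e^{-\gamma tk(1-\frac{k-1}{h-1})}\le\frac{\alpha^k}{k!}e^{Ck^2\varepsilon}\le\frac{\alpha^k}{k!}(1+Ck^2\varepsilon).$$
Summing over $k$ proves the bound. For $Spin(n)$, (6) shows that the additional weights contribute at most $C2^ne^{-\gamma tn/8}=o(1/n)$. ∎

### 3.2 The first eigenfunctions are nearly Gaussian

Put $u=t/2$, so that $e^{-\gamma u}\asymp1/n$ and $u\asymp\varepsilon$.

**Lemma 7.** Let $f=\operatorname{Re}\operatorname{tr}(B^*\iota)$ with $\|B\|_{\rm op}\le C$. Uniformly in $x$,
$$e^{u\Delta}e^f(x)=\exp\big(e^{-\gamma u}f(x)+\tfrac12\|f\|_2^2\big)+O(\varepsilon),\qquad \int e^fd\pi=e^{\|f\|_2^2/2}+O(\varepsilon).$$

*Proof.* We have $|f|\le Cn$ and $|\nabla f|^2\le Cn$, hence $\|f\|_2^2\le Cn/\gamma\le C$. Geodesics map to curves $\iota(x)e^{rX}$, so $\|\nabla^2f\|_{\rm op}\le C$. Thus $R=|\nabla f|^2-\gamma\|f\|_2^2$ has mean zero and satisfies $|\nabla R|^2\le Cn$.

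Let $X$ be the diffusion with generator $\Delta$ started at $x$. When $\mathrm{Ric}\ge\kappa>0$, both $\pi$ and the law of $X_r$ satisfy the Poincaré inequality with constant $1/\kappa$ [BGL, §§4.7–4.8]. Hence $\|R\|_2\le C$ and $\operatorname{Var}R(X_r)\le C$.

Since $|\nabla f|^2=\frac12\Delta(f^2)+\gamma f^2$, the function $R$ lies in $V^2$. This is an invariant space containing the constants, of dimension at most $\Lambda^2$. Cauchy–Schwarz in an eigenbasis gives
$$|\mathbb ER(X_r)|\le\|R\|_2\big(\Lambda e^{-2\gamma r}+\Lambda^2e^{-2\gamma_2r}\big)^{1/2}.$$

The martingale $\mathcal M_r=e^{-\gamma(u-r)}f(X_r)$ has bracket $\langle\mathcal M\rangle_u\le C$. More precisely,
$$\langle\mathcal M\rangle_u=(1-e^{-2\gamma u})\|f\|_2^2+\xi,\qquad \xi=2\int_0^ue^{-2\gamma(u-r)}R(X_r)\,dr,$$
and the bounds above give
$$\|\xi\|_{L^2}\le C\int_0^ue^{-2\gamma(u-r)}\big(1+ne^{-\gamma r}+n^2e^{-\gamma_2r}\big)dr\le C\varepsilon .$$
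Write $e^{f(X_u)}=\mathcal E\exp(\mathcal M_0+\frac12\langle\mathcal M\rangle_u)$. The stochastic exponential $\mathcal E$ has mean one and bounded second moment, and $|\mathcal M_0|\le C$. The first formula follows by Cauchy–Schwarz.

To obtain the second, integrate the first over $x$. The function $e^{-\gamma u}f$ is bounded and has $L^2$ norm $O(1/n)$. ∎

### 3.3 Conclusion

Put $f_x=e^{-\gamma u}K(x,\cdot)$ and $g_x=e^{f_x-\alpha/2}$. Then $\|f_x\|_2^2=\alpha$ and
$$\langle f_x,f_y\rangle=e^{-\gamma u}f_y(x)=e^{-\gamma t}K(x,y).$$
Apply Lemma 7 to $f_y$ and to $f_x+f_y$. It shows that $\langle p_u(x,\cdot),g_y\rangle$ and $\langle g_x,g_y\rangle$ both equal $\exp(e^{-\gamma t}K(x,y))+O(\varepsilon)$. Therefore
$$\big\langle p_u(x,\cdot)-g_x,\;p_u(y,\cdot)-g_y\big\rangle=p_t(x,y)-\exp(e^{-\gamma t}K(x,y))+O(\varepsilon). \tag{10}$$
For $y=x$, Lemma 6 gives $\|p_u(x,\cdot)-g_x\|_2^2\le C\varepsilon$. Cauchy–Schwarz in (10) then gives the uniform kernel estimate, and (7) gives the estimate for $s(t)$.

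Lemma 7, applied to real multiples of $f_o$, shows that $f_o$ converges in law under $\pi$ to $\sqrt\alpha\,\mathcal N$, with $\mathcal N$ standard normal. The functions $g_o$ are bounded in $L^2$. Hence
$$\tfrac12\|p_u(o,\cdot)-1\|_1\longrightarrow\tfrac12\,\mathbb E\big|e^{\sqrt\alpha\mathcal N-\alpha/2}-1\big|=2\Phi(\sqrt\alpha/2)-1 .$$
This proves Theorem 3. ∎

## 4. Class O: oriented Grassmannians

Let $\mathcal V=\{Y\in\mathbb R^{n\times q}:Y^TY=I\}$, so that $\widetilde{\mathrm{Gr}}_q(\mathbb R^n)=\mathcal V/SO(q)$. Tangent vectors at $[Y]$ are the matrices $v$ with $Y^Tv=0$, and we give them the Frobenius norm. Then $\mathrm{Ric}=n-2$, the diameter is at most $\pi\sqrt q$, and $\Delta=4\mathcal L$ on the unoriented quotient.

Write $\tilde p_t$ and $p_t$ for the oriented and unoriented kernels started at $o$. Then $p_t$ is the average of $\tilde p_t$ over the two orientations, so $\min\tilde p_t\le\min p_t$.

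By the Cartan–Helgason theorem [He2, Ch. V §4], the spherical weights are the $SO(n)$ weights $(\omega_1,\dots,\omega_q,0,\dots)$ whose first $q$ entries have the same parity. The even weights are those of the unoriented quotient.

- The even weights are generated by $(2^j)$ for $j\le q$, and by $(2^{q-1},-2)$ if $n=2q$. A generator with $j$ nonzero entries has eigenvalue $2j(n+1-j)$. Its space lies in the span of the $j\times j$ minors of $YY^T$.
- Each odd weight is an even weight plus $(1^{q-1},\pm1)$, with the minus sign only if $n=2q$. This last weight has eigenvalue $q(n-q)$ and dimension at most $\binom nq$.

For $q\ge3$ and $n\ge9$, both spaces therefore have gap $2n$. Fix $c$ and put $t=(\log\Lambda+c)/(2n)$, so that $e^{-2nt}\asymp1/(nq)$. By Theorem 2, it suffices to prove
$$\min\tilde p_t\ge\min p_t-o(1). \tag{11}$$
Passing to subsequences, we may assume that either $q\ge\epsilon\sqrt n$ for some fixed $\epsilon>0$, or $q=o(\sqrt n)$.

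### 4.1 Large rank

Suppose $q\ge\epsilon\sqrt n$, and let constants depend on $\epsilon$. Put $\varrho=e^{-2(n-q)t}$. Then $n^2\varrho/q\le Cn^{1+2q/n}/q^2$. The right side is log-convex in $q$, and it is bounded at $q=\epsilon\sqrt n$ and at $q=n/2$. So $n^2\varrho\le Cq$.

By (6), an even weight with $\sum|\omega_i|=2k$ has eigenvalue at least $2k(n-q)$. Its space consists of homogeneous polynomials of degree $k$ in the $n^2$ entries of $YY^T$. So the even weights contribute at most $(1-\varrho)^{-n^2}\le e^{Cq}$ to the heat trace.

The difference $\tilde p_t-p_t$ is bounded by the contribution of the odd weights. Using (6) again,
$$\|\tilde p_t-p_t\|_\infty\le2\binom nq\varrho^{q/2}e^{Cq}\le2\Big(\frac{e^2n^2\varrho}{q^2}\Big)^{q/2}e^{Cq}\le2\Big(\frac Cq\Big)^{q/2}\longrightarrow0 .$$
This proves (11).

### 4.2 Small rank

Suppose $3\le q=o(\sqrt n)$. By the singular value decomposition, every oriented plane has a frame $y$ with columns
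$$\sigma_ie_i+\sqrt{1-\sigma_i^2}\;e_i',\qquad 1\ge\sigma_1\ge\dots\ge\sigma_{q-1}\ge|\sigma_q| .$$
Here $(e_i)$ is a positive orthonormal basis of $o$, and the $e_i'$ are orthonormal in $o^\perp$. Put $\sigma=\sigma_{q-1}$ and $y^+=y$. Obtain $y^-$ by changing the signs of $\sigma_{q-1}$ and $\sigma_q$, and $y^0$ by replacing both by zero.

The kernel is invariant under $SO(o)\times O(o^\perp)$. Hence $\tilde p_t(y^-)=\tilde p_t(y)$. The reflection $e_q'\mapsto-e_q'$ reverses the orientation of $y^0$, so $\tilde p_t(y^0)=p_t(y^0)$.

**Lemma 8.** Uniformly in $y$, we have $\log\tilde p_t(y)\ge\log p_t(y^0)-o(1)\sqrt n\,\sigma^2$.

**Lemma 9.** There is a constant $C_1$ such that $\log p_t(y^0)\ge\sqrt n\,\sigma^2/C_1$ whenever $\sqrt n\,\sigma^2\ge C_1$.

These two lemmas imply (11). If $\sqrt n\sigma^2\le C_1$, then $\tilde p_t(y)\ge e^{-o(1)}\min p_t$. Otherwise $\tilde p_t(y)\ge1\ge\min p_t$.

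#### Proof of Lemma 8

We compare three diffusions driven by the same noise and the same control. This way of proving convexity inequalities is due to Borell [Bo]. Put $U_r=\log\tilde p_r$, viewed also as a function on $\mathcal V$. It satisfies $\partial_rU=\Delta U+|\nabla U|^2$.

*Step 1: a priori bounds.* Hamilton [Ha] proved that on a compact manifold with nonnegative sectional curvature and parallel Ricci tensor, the logarithm of a positive solution of the heat equation has Hessian at least $-1/(2r)$ at time $r$.

Apply this at $r=1/n$. Expanding from a maximum point gives $\operatorname{osc}U_{1/n}\le\frac n4\operatorname{diam}^2$. Expanding from any point along the vector $\frac2n\nabla U_{1/n}$ gives $|\nabla U_{1/n}|^2\le n\operatorname{osc}U_{1/n}$. So $|\nabla U_{1/n}|\le Cn\sqrt q$.

The commutation bound $|\nabla e^{r\Delta}f|\le e^{-(n-2)r}e^{r\Delta}|\nabla f|$ [BGL, §3.2] now gives
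$$\|\nabla U_r\|_\infty\le Cn\sqrt q\,e^{-nr}\qquad(1/n\le r\le t).$$
Define $t_0$ by $e^{nt_0}=\sqrt q\log n$. Put $U=U_{t_0}$, $T=t-t_0$ and $m=n-q$. Since $qT\le C\log n/\sqrt n$,
$$\|\nabla U\|_\infty\le\frac{Cn}{\log n},\qquad\int_{t_0}^t\|\nabla U_r\|_\infty\,dr\le\frac C{\log n},\qquad e^{-mT}\le\frac{C\log n}{\sqrt n}. \tag{12}$$

*Step 2: semiconvexity in ambient coordinates.* We claim that for all $Y,Y'\in\mathcal V$,
$$U(Y)\ge U(Y')+\langle\nabla U(Y'),Y-Y'\rangle-Cn\sqrt q\,|Y-Y'|^2. \tag{13}$$
Put $\eta=|Y-Y'|$. If $\eta\ge1/2$, the claim follows from (12) and the diameter bound.

Otherwise take the polar decomposition $Y'^TY=(\cos\Theta)R$, with $R\in SO(q)$ and $\Theta$ symmetric with spectrum in $[0,\pi/3]$. Put $P'=Y'Y'^T$ and $\Sigma=(I-P')YR^T$. Then $|\Sigma|\le\eta$ and $\Sigma^T\Sigma=\sin^2\Theta$.

The horizontal geodesic from $Y'$ with velocity $v=\Sigma\,\Theta/\sin\Theta$ ends at $Y'\cos\Theta+\Sigma=YR^T$. Hence $|v|\le C\eta$ and $|R-I|=|YR^T-Y|\le C\eta$. It follows that $|v-(I-P')(Y-Y')|\le C\eta^2$. Hamilton's inequality along this geodesic gives (13).

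*Step 3: the coupling.* Let $W$ be a standard $n\times q$ Brownian matrix. Let $Y^+,Y^-,Y^0$ start at $y^+,y^-,y^0$ and solve, for $0\le r\le T$,
$$dY=(I-YY^T)\,d\Xi-mY\,dr,\qquad d\Xi=\sqrt2\,dW+\zeta_r\,dr,\qquad \zeta_r=2\nabla U_{t-r}(Y_r^0).$$
By Itô's formula the solutions stay in $\mathcal V$. With $\zeta=0$ this is the horizontal lift of the diffusion with generator $\Delta$.

The drift of $U_{t-r}(Y_r)$ is therefore $\langle\nabla U_{t-r},\zeta_r\rangle-|\nabla U_{t-r}|^2$. This is at most $|\zeta_r|^2/4$, with equality for $Y^0$. Hence
$$U_t(y^\pm)-U_t(y^0)\ge\mathbb E\big[U(Y_T^\pm)-U(Y_T^0)\big]. \tag{14}$$

Put $D_r^\pm=e^{mr}(Y_r^\pm-Y_r^0)$ and $S=D^++D^-$. Initially $|D_0^\pm|\le2\sigma$ and $|S_0|\le3\sigma^2$. The increments of $D^\pm$ and $S$ are integrals against $d\Xi$. Expanding $Y^\pm(Y^\pm)^T$ around $Y^0$ shows that the integrands have norms at most
$$2|D^\pm|\qquad\text{and}\qquad 2|S|+|D^+|^2+|D^-|^2,$$
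respectively. For an adapted $n\times n$ matrix process $\Psi$ and $p\in\{2,4\}$, the Burkholder–Davis–Gundy inequality and (12) give
$$\Big\|\int_0^r\Psi\,d\Xi\Big\|_{L^p}\le C\Big(\sqrt{qT}+\frac1{\log n}\Big)\sup_{r'\le T}\|\Psi_{r'}\|_{L^p}\le\frac C{\log n}\sup_{r'\le T}\|\Psi_{r'}\|_{L^p}.$$
Apply this to $D^\pm$ with $p=4$, and then to $S$ with $p=2$. Absorbing the small linear terms gives
$$\sup_{r\le T}\|D^\pm_r\|_{L^4}\le4\sigma,\qquad\|S_T-S_0\|_{L^2}\le C\sigma^2/\log n .$$
Add the two inequalities (14), and use (13) and (12). This yields
$$2\big(U_t(y)-U_t(y^0)\big)\ge e^{-mT}\,\mathbb E\langle\nabla U(Y_T^0),S_0\rangle-C\Big(\frac{\sqrt n}{\log n}+\sqrt q\log^2n\Big)\sigma^2. \tag{15}$$
The last term is $o(1)\sqrt n\sigma^2$.

*Step 4: the remaining term.* Let $P_*$ be the orthogonal projection onto $o\oplus\operatorname{span}(e_{q-1}',e_q')$. The columns of $S_0$ lie in $\operatorname{span}(e_{q-1}',e_q')$. We claim that
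$$|\langle\nabla U(Y),S_0\rangle|\le2\,|P_*Y|\,|\nabla U(Y)|\,|S_0|. \tag{16}$$
This is trivial if $|P_*Y|\ge1/2$, so assume otherwise.

The function $U$ is invariant under reflections fixing $o$ and $\operatorname{span}Y$ pointwise. So each column of $\nabla U(Y)$ has the form $g=g_1+g_2$, with $g_1\in o$ and $g_2\in\operatorname{span}Y$. We have $|g|\ge|(I-P_*)g_2|\ge|g_2|/2$. For a column $z$ of $S_0$, we have $|z\cdot g|=|z\cdot g_2|\le|z|\,|P_*Y|\,|g_2|$. Summing over columns proves (16).

Finally,
$$P_*Y_T^0=e^{-mT}P_*y^0+\int_0^Te^{-m(T-r)}P_*\big(I-Y^0(Y^0)^T\big)\,d\Xi .$$
By Itô's isometry and (12),
$$\|P_*Y^0_T\|_{L^2}\le\sqrt q\,e^{-mT}+\sqrt{q(q+2)/m}+C/\log n\longrightarrow0,$$
because $q=o(\sqrt n)$. By (16) and (12), the first term on the right of (15) is also $o(1)\sqrt n\sigma^2$ in modulus. ∎

#### Proof of Lemma 9

We use the chain and time scale of Section 2. Thus $\theta=1/2$, $N=n/2$, $A=\theta q$, and the time is $t'=(\log\Lambda+c)/N$. By the monotonicity in Proposition 4, it suffices to bound the kernel below at $x^*=(\sigma^2,\dots,\sigma^2,0,0)$.

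Put $k=\eta\sqrt n\sigma^2$, where $\eta\in(0,1]$ will be chosen at the end. The constants $C$ below do not depend on $\eta$. Assume that $k$ exceeds a large constant. Define $t_1$ by $\Lambda e^{-Nt_1}=k$, so that $N(t'-t_1)=\log k+c\ge1$.

Start the chain from $(j^q)$ with $j$ large. By Lemma 5, (3) and (4), the mean of $H(\lambda(t_1))$ tends to $k$ as $j\to\infty$, and its variance is at most $Ck$. By Chebyshev's inequality and Lemma 5, with probability at least $1/2$ the diagram $\lambda=\lambda(t_1)$ satisfies $k/C\le|\lambda|\le Ck$.

Condition on such a $\lambda$. Let $\mu$ be $\lambda$ with rows $q-1$ and $q$ deleted, and put $l=\lambda_{q-1}+\lambda_q$. Since $q\ge3$, we have $|\mu|\ge|\lambda|/3$.

If $i$ is the lowest nonempty row of a diagram, the factors of $\kappa_i$ from lower rows telescope, and the other factors exceed one. Hence $\beta_i$ is at least the length of row $i$. Also $\ell_i-1\ge N/3$, and all total jump rates from now on are at most $2N|\lambda|$.

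Consider the event that, during the next $1/N$ units of time, the chain deletes row $q$, then row $q-1$, and does nothing else. Its probability is at least
$$\lambda_q!\,\lambda_{q-1}!\,\Big(\frac N3\Big)^l\,\frac{N^{-l}}{l!}\,e^{-2|\lambda|}\ge6^{-l}e^{-2|\lambda|}\ge C^{-|\mu|}.$$
Since $|\mu|\le C\sqrt n$, the chain then stays at $\mu$ until time $t'$ with probability at least
$$\exp\big(-|\mu|(1+|\mu|/N)(\log k+c)\big)\ge(Ck)^{-|\mu|}.$$

By (J1),
$$f_\mu(x^*)=\prod_{\square\in\mu}\sigma^2\cdot\frac{N+\operatorname{ct}\square}{\theta q+\operatorname{ct}\square}\cdot\frac{\theta(q-2)+\operatorname{ct}\square}{\theta q+\operatorname{ct}\square}\ge\Big(\frac{\sqrt n\,\sigma^2}{C}\Big)^{|\mu|}.$$
Here the last fraction in the product is at least $1/3$, because $\mu$ has at most $q-2$ rows. We also used $N+\operatorname{ct}\square\ge N/3$ and $\theta q+\operatorname{ct}\square\le C\sqrt n$.

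Multiplying the three bounds shows that the conditional expectation of $f_{\lambda(t')}(x^*)$ is at least $(C\eta)^{-|\mu|}$. Choose $\eta$ so that $C\eta\le1/e$. Then (2) gives $p_t(y^0)\ge\frac12e^{k/C}$, which proves the lemma. ∎

## 5. Proof of Theorem 1

Every subsequence has a further subsequence lying in a single class, and along it $n\to\infty$. For each fixed $c$, the convergence $s((\log\Lambda+c)/\gamma)\to1-e^{-e^{-c}}$ follows from Theorem 2 in class J, Section 2.4 in class Q, Theorem 3 in class U, and (11) in class O.

These functions of $c$ are monotone with values in $[0,1]$. Their limit is continuous and decreases from $1$ to $0$. So the convergence is uniform. ∎
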